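\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\eps}{\varepsilon}

\title{\bf Plate-nematic order of hard boards down to the Onsager scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hard boards of size $1\times k^\alpha\times k$ in $\mathbb R^3$, with six allowed orientations and activity $z$. For every $\alpha\in(\frac12,1]$ and large $k$, we prove long range order of the minor axes whenever $Ck^{-2-\alpha}\le z\le ck^{-2}$. The lower threshold is optimal up to the constant. The range contains the whole region for which Disertori, Giuliani and Jauslin had no prediction. Elongated boards, $0<\alpha\le\frac12$, also align their minor axes, rather than their major axes, when $C\le zk^{2+\alpha}\le c\alpha\log k$. The order is selected by a second order effect in the gas of defects. For $\alpha>\frac12$ and $zk^{2+\alpha}\ge C\log k$ we also prove exponential decay of correlations.
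\end{abstract}

\tableofcontents

\section{Introduction}

Onsager \cite{On49} explained how excluded volume alone can align anisotropic molecules. Rigorous versions of his argument are scarce, even if the molecules may only point along the coordinate axes, as in Zwanzig's model \cite{Zw63}. In the three-dimensional continuum, the reference result is the theorem of Disertori, Giuliani and Jauslin \cite{DGJ} on hard plates. Here we take that result down to the smallest order of magnitude of the density at which order is possible.

\medskip
{\it The model.} A \emph{board} is an axis-parallel box with sides $1,k^\alpha,k$. It is called a plate if $\alpha>\frac12$ and a rod if $\alpha<\frac12$. Boards have activity $z$ and may not overlap. The excluded volume of two differently oriented boards is of order $k^2$ if their minor axes are parallel, $k^{1+2\alpha}$ if their major axes are parallel, and $k^{2+\alpha}$ otherwise. On this basis, a plate-nematic phase, in which only the minor axes are aligned, was predicted in \cite{DGJ} for $\alpha>\frac12$ and $k^{-1-2\alpha}\ll z\ll k^{-2}$. It was proved there for
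\begin{equation}\label{old}
\alpha>\tfrac34,\qquad k^{-3\alpha}\log k\ll z\ll k^{\alpha-3}.
\end{equation}
The gas is isotropic for $z\ll k^{-2-\alpha}$. The region $k^{-2-\alpha}\ll z\ll k^{-1-2\alpha}$ was marked with a question mark.

The obstacle in that region is a degeneracy, which we describe heuristically. Let $\lambda\approx zk^{2+\alpha}$. Two orientations coexist almost freely if they share either the minor or the major axis. This gives three plate-like and three rod-like candidate phases, all with pressure close to $2z$. Each of them tolerates two kinds of misaligned boards, at density about $ze^{-\lambda}$, so the six phases also tie at first order in the defects.

At second order, defects of the two kinds repel each other. Defects sometimes form tight clusters that share one cavity. In a plate-like phase, the members of a cluster exclude the other kind of defect from nearly the same region. In a rod-like phase they exclude it from disjoint regions. The repulsion is therefore weaker in the plate-like phase, which gains a pressure of order $ze^{-2\lambda}/\lambda$. For fixed $\lambda$ this beats the second virial terms of the majority boards, whose relative size is a negative power of $k$, whichever phase those terms favour.

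\medskip
\noindent{\bf Main result} {\it (informal statement)}: For large $k$, every ergodic Gibbs state consists mostly of boards with a common minor axis, with the two possible major axes about equally frequent. This holds for plates when $Ck^{-2-\alpha}\le z\le ck^{-2}$, and for rods when $C\le\lambda\le(\frac\alpha2-o(1))\log k$. For plates with $\lambda\ge C\log k$, the states with ordered boundary conditions have exponentially decaying correlations.
\medskip

When $\lambda$ is below a constant times $\log k$, we prove orientational order only. We do not prove decay of correlations there, so positional order is not excluded. We also do not treat the transition at $\lambda$ of order one, or the biaxial phase.

Blocks, pebbles and the contour approach come from \cite{DGJ} and its planar predecessor \cite{DG13}, which was made quantitative in \cite{He1}. Selection of phases by their excitations is the theme of \cite{BKL84,BS89,MSS15}; see \cite{He2} for a recent lattice example. Those works deal with defects of a single shape, up to bounded distortions. Here the phases can be stacked in thin layers along three different directions, and a defect can cross unboundedly many layers. In place of the cluster expansion of Pirogov--Sinai theory, we use the chain rule argument behind Shearer's inequality \cite{CGFS}. Decay of correlations is obtained by van den Berg's method \cite{vdB}. For a density functional study of the model, see \cite{MVV}.

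\section{The model and main results}

Put $w=k^\alpha$. We label the orientations by $\mathbb Z_6$, according to their side lengths along $e_1,e_2,e_3$:
\[
0:(k,w,1),\quad 1:(w,k,1),\quad 2:(1,k,w),\quad 3:(1,w,k),\quad 4:(w,1,k),\quad 5:(k,1,w).
\]
The \emph{type} of an orientation is the direction of its minor axis, and its \emph{class} is that of its major axis. View $\mathbb Z_6$ as a hexagon. The \emph{plate edges} $23,45,01$ are the types $1,2,3$. The \emph{rod edges} $50,12,34$ are the classes $1,2,3$. Permutations of the axes preserve this structure. Two distinct non-adjacent orientations are said to \emph{clash}.

Let $m$ be $z$ times Lebesgue measure on the space $\mathbb R^3\times\mathbb Z_6$ of boards. For a set $Y$ of boards, write $\int_Yd\omega=\sum_{i\ge0}\frac1{i!}\int_{Y^i}dm^{\otimes i}$ and $Z(Y)=\int_Y\varphi(\omega)\,d\omega$, where $\varphi$ is the indicator that no two boards overlap. For $A\subset\mathbb R^3$, $Z(A)$ refers to the boards centred in $A$, and $Z(A;\cdot)$ is its restriction to an event. The set of boards that overlap a board of $\omega$ is $\Ex(\omega)$.

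Gibbs states are defined by the DLR equations. We use their existence, their ergodic decomposition, and the GNZ formula
\[
\rho(p_1,\dots,p_i)=z^i\varphi(p_1,\dots,p_i)\,\mathbb P\big(p_1,\dots,p_i\notin\Ex(\omega)\big)
\]
for their correlation functions \cite{De19}. The density of orientation $o$ is $\rho_o\le z$. Our parameters are
\[
\lambda=z(k+w)(k+1)(w+1),\qquad \eps=zk^2,\qquad \Delta_0=\min\{1,zw^2k\},\qquad \Delta=\Delta_0+\frac{e^{-2\lambda}}\lambda .
\]

\begin{theorem}[Orientational order]\label{main}
Let $\alpha\in(0,1)$ and $\eta>0$. There are $\lambda_0,c_0,k_0>0$ such that the following holds if $k\ge k_0$, $\lambda\ge\lambda_0$ and $\eps\le c_0\Delta$. For every translation invariant ergodic Gibbs state there is $q\in\{1,2,3\}$ with
\[
\rho_o\ge(1-\eta)z\ \text{ if $o$ has type $q$},\qquad \rho_o\le\eta z\ \text{ otherwise}.
\]
All three values of $q$ occur. For large $k$, the hypothesis holds in both of the following cases:
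\begin{enumerate}
\item[(i)] $\alpha>\frac12$, $\lambda\ge\lambda_0$ and $zk^2\le c_0$;
\item[(ii)] $\alpha\le\frac12$ and $\lambda_0\le\lambda\le\frac\alpha2\log k-2\log\log k$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Nematic order]\label{decay}
Let $\alpha\in(\frac12,1]$. There are $C,c,k_0>0$ such that the following holds if $k\ge k_0$, $\lambda\ge C\log(2k^{1-\alpha})$ and $\eps\le c$. For each $q$, the finite volume states with boundary conditions of type $q$ converge to a translation invariant Gibbs state. In this state the two orientations of type $q$ have the same density $z(1-O(\eps+e^{-c\lambda}))$, the others have density $O(ze^{-c\lambda})$, and
\[
|\rho((x,o),(x',o'))-\rho_o\rho_{o'}|\le Cz^2\exp\Big(-\frac{c\,|x-x'|}{k\log(zk^3)}\Big).
\]
\end{theorem}

\noindent{\bf Remark.} Cases (i) and (ii) follow from $\eps/(zw^2k)=k^{1-2\alpha}$ and $\eps\le\lambda k^{-\alpha}$. For $\alpha=1$, Theorem \ref{decay} covers the whole range $Ck^{-3}\le z\le ck^{-2}$. Its range always contains \eqref{old}; we have not optimized the correlation length. Since a board excludes a set of measure $O(\lambda)$, the Mayer expansion converges for small $\lambda$ \cite{Ru69}, and the gas is then isotropic. The condition $\lambda\ge\lambda_0$ is thus optimal up to the constant.

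\subsection{Strategy of the proof}

\noindent 1. We bound partition functions with a relative error $o(\Delta)$ in the pressure. This shows that a large box not dominated by one type has a cost of surface order (Section \ref{s:bad}).

\smallskip\noindent 2. An entropy argument bounds the partition function of an ordered region of any shape. With it, we propagate the previous estimate to all scales and prove Theorem \ref{main} (Section \ref{s:contour}).

\smallskip\noindent 3. When $\lambda\ge C\log k$, most blocks contain no defect. A Peierls estimate and a comparison of two independent samples then give Theorem \ref{decay} (Section \ref{s:nematic}). This step does not use Section \ref{s:bad}.

\section{Cells and dilute gases}

Fix a small absolute constant $\kappa$ such that $r=\frac1{2\kappa}-1$ is an integer. Let $s=\kappa k$ and $n=\lceil k/w\rceil$. Pave $\mathbb R^3$ by \emph{blocks} of side $s$, and cut it perpendicularly to $e_j$ into \emph{$j$-slices} of thickness $s/n$. A \emph{$j$-cell} is the intersection of a block and a $j$-slice. Two cells of different directions in a block meet in a \emph{tube}, and three meet in a \emph{pebble}. A \emph{stack} is a line of $j$-cells parallel to $e_j$.

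Distances between blocks, or between $j$-cells, are sup-distances between their integer labels. A board lies where its centre lies. The boards of one orientation in a block, and in a cell, have measure
\[
\Lambda=zs^3,\qquad \mu=\Lambda/n\asymp\lambda .
\]
For a tube the measure is $\mu/n\asymp zw^2k$. Note that $\Delta_0\Lambda\ge c\lambda$ when $\lambda\ge1$.

Regions $A$ are finite unions of blocks, and $|A|$ is their number of blocks. The \emph{collar} of $A$ consists of its blocks within distance $\varrho=2r+3$ of $A^c$, and $\partial A$ is their number. Boards in blocks at distance more than $\varrho$ do not overlap. A \emph{box} is a cubic region. By subadditivity, the pressure per block is $p=\lim\log Z(B)/|B|=\inf\log Z(B)/|B|$ over boxes $B$.

A board of class $i$ has two cells, those of the directions $j\ne i$. Clashing orientations have different classes. If $j$ is the third index, their excluded box has side at least $w$ along $e_j$ and at least $k$ in the other directions. Hence
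\begin{equation}\label{clash}
\text{two clashing boards overlap if their $j$-cells are within distance $r$.}
\end{equation}
Conversely, overlapping boards of classes other than $j$ have $j$-cells at bounded distance. The two orientations of one class overlap if they share the tube parallel to their major axis.

The \emph{content} $T(\xi)$ of a $j$-cell $\xi$ is the set of orientations of class other than $j$ present in it. For $j=3$ it is a subset of $50$, $01$ or $12$. The cell is \emph{full} if its content is an edge. By \eqref{clash}, adjacent full cells have the same content.

Let $V(x)$ be the set of orientations that belong to the contents of both their cells at $x$. It is constant on pebbles and is a subset of an edge. A pebble is \emph{full} if $|V|=2$. For a block $Q$, put $\df(Q)=z\int_Q(2-|V(x)|)\,dx$, and let $f_q(Q)$ be the fraction of its pebbles on which $V$ is the plate edge of type $q$. Every board lies in $V$, so summing over the contents gives
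\begin{equation}\label{crude}
Z\Big(A;\sum_{Q\subset A}\df(Q)\ge y\Big)\le 2^{12n|A|}e^{2\Lambda|A|-y}.
\end{equation}

We shall use the following identity, which appears for instance in \cite{MP23}. Let $(Y,\nu)$ be a finite nonatomic measure space, ordered like an interval. Let $W$ be a weight on its finite subsets, with $W(\emptyset)=1$, whose support is closed under taking subsets. Put $\pi(p|\omega)=W(\omega\cup p)/W(\omega)$. Differentiating the partition function of $\{p'<p\}$ gives
\begin{equation}\label{seq}
\log\int_YW(\omega)\,d\omega=\int_Y\E_p\,\pi(p|\omega)\,\nu(dp),
\end{equation}
where $\E_p$ refers to the gas on $\{p'<p\}$. If $\pi(p|\omega)\le\bar\pi(p)$, all correlation functions are bounded by products of $\bar\pi$.

\begin{lemma}[Dilute gas]\label{dilute}
Let $W=\prod_{\{p,p'\}}(1-\psi(p,p'))$ with $0\le\psi\le1$. Put $d=\sup_p\int\psi(p,\cdot)\,d\nu$ and $\mathcal I=\frac12\iint\psi\,d\nu\,d\nu$. Then
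\[
\nu(Y)-\mathcal I\le\log\int_YW\le\nu(Y)-(1-2d)\mathcal I .
\]
Removing a set $S$ from $Y$ lowers this logarithm by an amount between $(1-d)\nu(S)$ and $\nu(S)$.
\end{lemma}

\begin{proof}
The correlation functions are at most $1$, and the one-point function is at least $1-d$. Put $a=\int_{p'<p}\psi(p,p')\,\nu(dp')$. The Bonferroni inequalities give $1-a\le\E_p\pi\le1-(1-d)a+a^2/2$. Insert this in \eqref{seq}. For the last claim, order $S$ last.
\end{proof}

For boards of a single type, $d\le16\eps$. In particular $p\ge(2-16\eps)\Lambda$.

\begin{lemma}[Isoperimetry]\label{iso}
Let $P_1,P_2,P_3$ be disjoint subsets of $\{1,\dots,L\}^3$. Suppose that each misses at least $yL^3$ points, and that their union misses at most $yL^3/50$. Then at least $y^{2/3}L^2/20$ axis-parallel lines meet two of them.
\end{lemma}

\begin{proof}
Let the largest set $P_1$ miss $y'L^3$ points, so that $y\le y'\le0.7$. By the Loomis--Whitney inequality \cite{LW49}, in some direction at least $(0.98y')^{2/3}L^2$ lines meet $P_2\cup P_3$. At most $y'L^2$ lines in that direction avoid $P_1$.
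\end{proof}

\section{Bad boxes}\label{s:bad}

In this section $\alpha<1$, and $o(1)$ refers to the limit $\lambda,k\to\infty$, $\eps/\Delta\to0$. Thus $n,w\to\infty$ and $\mu=(1+o(1))\kappa^3\lambda$. For a box $B$, let $I_q(B)$ be the average of $1-f_q$ over its blocks, and put $I(B)=\min_qI_q(B)$.

\begin{proposition}[Bad boxes]\label{prop}
There are absolute constants $c_*,\eta_*>0$ with the following properties.
\begin{enumerate}
\item[(a)] Uniformly in $A$, $\ \log Z(A)\le p|A|+o(1)\Lambda(\Delta|A|+\partial A)$.
\item[(b)] For fixed $\eta\le\eta_*$, uniformly in boxes $B$ of side $L\ge\eta^{-2}/\Delta$,
\[
\log Z(B;I(B)\ge\eta)\le p|B|+o(1)\Lambda\Delta L^3-c_*\eta^{2/3}\Lambda L^2 .
\]
\end{enumerate}
\end{proposition}

We choose the constants in the order $\kappa$, then $t=\frac52\kappa^{-3}$, then $\ell\gg t^2/\kappa$ and $D=10\ell$, and finally a small $\delta$. The symbol $O(\kappa)$ hides absolute constants. Until Section \ref{s:end}, the constants $C,c$ may depend on $\kappa$ and $\ell$ but not on $\delta$. We put $\beta=e^{-0.9\lambda}$.

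We associate with each configuration a coarse description, its \emph{record}, in which small defects are erased. We then integrate over the configurations with a given record.

\subsection{Flat regions}

A block is \emph{costly} if it lies outside $A$ or $\df(Q)>\delta^3\Lambda$. A block of $A$ is \emph{dirty} if it is within distance $D$ of a costly block, and \emph{clean} otherwise. It is \emph{deep} if all blocks within distance $D$ are clean.

\begin{lemma}[Flatness]\label{flat}
Let $Q$ be clean. After a permutation of the axes, there is a map $\sigma$ from $3$-slices to $\{50,01,12\}$ such that, in each block within distance $D$ of $Q$, $V=\sigma$ on all but a fraction $C\delta$ of the pebbles.
\end{lemma}

\begin{proof}
For each direction and each layer of blocks in this neighbourhood, choose three slices independently at random. With probability at least $1-C\delta^3$, all pebbles of the resulting grid are full. We claim that some class is then absent from the grid.

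A full pebble without class $3$ contains $0$ or $1$, and each of these clashes with both $3$ and $4$. So the absence of class $j$ propagates along grid lines parallel to $e_j$. If a plate edge occurs, say $01$, then by \eqref{clash} it propagates along $e_1$ and $e_2$. It fills a horizontal plane, and class $3$ is absent everywhere.

If only rod edges occur, the indicators of the classes satisfy $\chi_1(y,z)+\chi_2(x,z)+\chi_3(x,y)=1$, where $x,y,z$ are the grid coordinates. Suppose that $\chi_1(y_1,z_1)=\chi_2(x_2,z_2)=\chi_3(x_3,y_3)=1$. Then $\chi_2(x_2,z_1)=\chi_3(x_2,y_3)=0$, so $\chi_1(y_3,z_1)=1$. This is a contradiction at $(x_3,y_3,z_1)$, and the claim follows.

Let $p_j$ be the probability that class $j$ occurs on the subgrid formed by the $j$-th choices. These subgrids are independent, so $p_1p_2p_3\le C\delta^3$, and we may assume $p_3\le C\delta$. Then all but a fraction $C\delta$ of the pebbles are full and without class $3$. On such a pebble, $V$ equals the content of the $3$-cell. Since adjacent full cells have the same content, the lemma follows.
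\end{proof}

We call such a choice of axes a \emph{frame}, and always argue in one. Directions $1$ and $2$ play symmetric roles, with $12$ corresponding to $50$. We usually treat only direction $2$.

Let $\theta_j(Q)$ be the fraction of pebbles on which $V$ contains an orientation of class $j$. In a frame, $\theta_3\le C\delta$ and $\theta_1+\theta_2\ge1-C\delta$. Up to errors $C\delta$, the numbers $\theta_1,\theta_2$ depend only on the height of the block.

\subsection{The record}

Direction $j$ is \emph{active} in $Q$ if $\theta_j(Q)\le\kappa$, and \emph{watched} if $\theta_j(Q)\le2\kappa$. Class $i$ is \emph{free} in a clean block $Q$ if some direction $j\ne i$ is active in all blocks within distance $r$ of $Q$ along $e_i$. Otherwise it is \emph{banned}. Cells and boards inherit these adjectives.

In a frame, direction $3$ is active and classes $1,2$ are free. At most one of the directions $1,2$ is watched in a given block. If direction $2$ is watched, all but $C\delta n$ of the $2$-cells have content $50$.

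For a watched cell in a clean block, let $T^*$ be the content formed by its free boards, and call $2-|T^*|$ its \emph{loss}. A cell is \emph{lossy} if it has positive loss or is dirty. Join two lossy $j$-cells if their distance is at most $2\ell$. A component is a \emph{wall} if it contains a dirty cell or has total loss at least $t$.

A clean watched cell is \emph{raw} if it is within distance $\ell$ of a wall of its direction. A clean active cell that is not raw is \emph{calm}. Within distance $\ell$ of a calm cell there is no dirty cell, and the total loss is less than $t$. The \emph{window} of a cell is the set of cells within distance $\ell/2$.

\begin{lemma}[Calm cells]\label{calm}
Let $\xi$ be a calm $j$-cell.
\begin{enumerate}
\item[(a)] There is an edge $e$, the \emph{state} of $\xi$, with the following property. On each stack through an active cell of the window, all but $t$ of the cells within distance $\ell$ of $\xi$ have $T^*=e$.
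\item[(b)] If $j=2$ and $e\ne50$, then direction $2$ is active and class $3$ is free in every block that meets the window.
\end{enumerate}
In particular, adjacent calm cells have the same state.
\end{lemma}

\begin{proof}
Consider the cells within distance $\ell$ of $\xi$. If $j=3$ they are all watched. All but $t$ lines in each direction contain no lossy cell, and $T^*$ is constant on such a line. This gives (a).

Let $j=2$. A plane of cells perpendicular to $e_3$ that meets an active block is entirely watched. Its rows and columns without lossy cells share one value of $T^*$, which gives (a) within the plane. If this value is $50$ in all such planes, we are done.

Otherwise it is, in some plane, an edge $e$ containing class $3$. A cell with $T^*=e$ contains a free board of class $3$, so the cells above and below it are active. They are therefore lossy or have $T^*=e$. Hence, with fewer than $t$ exceptions, the lines parallel to $e_3$ through the cells of this plane with $T^*=e$ consist entirely of such cells. Every block that meets the window meets one of these lines. This proves (a) and (b).
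\end{proof}

The four orientations of class other than $j$ form two \emph{channels} $\{o,o'\}$ with $o'=o\pm2$. For $j=3$ these are $\{5,1\}$ and $\{0,2\}$. A full cell contains one orientation of each channel, and the loss counts the empty channels.

For a set $\gamma$ of boards of orientation $o$, let $M(\gamma)$ be the set of boards of orientation $o'$ that overlap it. For a single board, $M$ is a box of measure exactly $\lambda$. Join two boards if their sets $M$ meet. Let $S$ be the set of $j$-cells of $\gamma$, and $S^+$ the set of cells within distance $r$ of $S$. By \eqref{clash} and the Brunn--Minkowski inequality,
\begin{equation}\label{BM}
(1-O(\kappa))\,m(M(\gamma))\le\mu|S^+|\le m(M(\gamma)),\qquad |S^+|^{1/3}\ge|S|^{1/3}+2r .
\end{equation}
For the first inequality, note that dilating a box by $1+O(\kappa)$ increases the volume of a union of its translates by at most a factor $1+O(\kappa)$.

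\begin{lemma}[Clusters]\label{cluster}
Let a free board of orientation $o$ lie in a calm $j$-cell $\xi$ whose state $e$ does not contain $o$. Let $\gamma$ be its component among the free boards of orientation $o$ in watched $j$-cells. Then:
\begin{enumerate}
\item[(i)] $\gamma$ is connected and $m(M(\gamma))\le2.6\lambda$;
\item[(ii)] its boards are free and lie in calm cells of state $e$, and $o$ is adjacent to $e$ in the hexagon;
\item[(iii)] no $j$-cell within distance $3r$ of $\gamma$ is raw or dirty, and direction $j$ is watched in all blocks within distance $r$ of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Such boards within distance $\ell/4$ of $\xi$ lie in active blocks, and all blocks within distance $r$ of them are watched. This is clear if $j=3$. If $j=2$, it follows from flatness, together with the definition of free when $e=50$ and with Lemma \ref{calm}(b) when $e\ne50$.

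By Lemma \ref{calm}(a), a stack containing such a board has at most $t$ cells containing $o$, and contains a lossy cell. So $\gamma$ occupies at most $t^2$ cells and stays within distance $\ell/8$ of $\xi$. The lossy cell on the stack of $\xi$ is not in a wall. Hence no wall is within distance $2\ell-t$ of $\xi$, which gives (iii).

The channel of $o$ is empty in every cell of $S^+\setminus S$, so $|S^+|-|S|<t$. With $x=\kappa|S|^{1/3}$, \eqref{BM} gives $3x^2+3x+1\le2.5+O(\kappa)$. Thus $x^3\le0.051$, which proves (i). It also follows that $|S|\le0.03\,|S^+\setminus S|$.

If $o$ is not adjacent to $e$, relabel the axes so that $j=3$, $e=50$ and $o=2$. The board then excludes orientation $5$ from $(2-O(\kappa))\kappa^{-3}$ watched cells. By the previous paragraph, at most $0.03t$ of them contain a free $1$. The channel $\{0,2\}$ contributes a further loss $(1-O(\kappa))\kappa^{-3}$. The total exceeds $t$, a contradiction.
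\end{proof}

The \emph{record} consists of the following data:
\begin{itemize}
\item which blocks are costly, and which directions are active or watched in each block;
\item the contents of the dirty cells, and the walls;
\item the sets $\hat T(\xi)$, equal to $T^*(\xi)$ for raw cells and to the state for calm cells.
\end{itemize}
We only consider records that actually occur. A record determines a set $U$ of boards, the \emph{background}. In dirty blocks $U=V$. In a clean block, a board belongs to $U$ if its class is free and its orientation is in $\hat T(\xi)$ for each of its cells $\xi$ that is raw or calm. We write $U(x)$ for the orientations allowed at $x$.

Given the record, a \emph{cluster} of direction $j$ is any set of boards with properties (i)--(iii). Its \emph{root} is its lexicographically first board. Every board of the configuration is in $U$, is banned, or belongs to a cluster. If a board belongs to clusters of two directions, we keep it in the first and split what remains of the second into components. Two clusters are \emph{compatible} if their boards do not overlap and, when they have the same direction and orientation, their sets $M$ are disjoint.

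A calm cell with $T^*\ne\hat T$ has a lossy cell within distance $t$ on its stack. By flatness, each clean block therefore has the following properties.
\begin{equation}\label{few}
\begin{gathered}
\text{All but $C\delta n$ of its $3$-cells have $\hat T=\sigma$. At most $C\delta n$ of its $2$-cells}\\
\text{have $\hat T$ defined and $\ne50$. At most $C\delta n$ clusters are rooted in it.}
\end{gathered}
\end{equation}

Let $\chi(Q)$ be the fraction of pebbles on which $U$ contains a clashing pair. The \emph{cost} of the record is
\[
\cE=\sum_{Q\text{ dirty}}\df(Q)+\mu\cdot(\text{total loss of the clean wall cells})+\Lambda\sum_{Q\text{ clean}}\chi(Q).
\]
At most $C\delta^{-3}\cE/\Lambda+C\partial A$ blocks are not deep. The deep blocks contain at most $C\cE/\mu$ raw cells. Moreover,
\begin{equation}\label{entropy}
\sum_{\text{records}}e^{-0.93\,\cE}\le\exp\big(o(1)\Lambda(\Delta|A|+\partial A)\big).
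\end{equation}
Indeed, the first item of the record has $C^{|A|}$ values, and $1=o(\Delta\Lambda)$. Within a block the state only changes across raw cells. So, given the walls, the other data contribute a factor $C$ per wall cell and $C^n$ per dirty block. Walls without dirty cells have total weight at most $Ce^{-0.92\mu t}\le e^{-2.2\lambda}$ per cell. The other walls contribute $C^n$ per dirty block, and $n=o(\Lambda)$.

\subsection{The background}

For a clean block $Q$, put $e(Q)=01$ if class $3$ is banned. Otherwise direction $2$ or direction $1$ is active, and we put $e(Q)=50$ or $12$ respectively. This edge does not depend on the frame. Let $\iota(Q)$ be the fraction of pebbles on which $U\ne e(Q)$. If adjacent clean blocks have different edges, one of them has no banned class. Both are then close to its rod edge, so the other has $\iota\ge\frac12$.

For boards $p,p'\in U$ in the same clean block, let $\psi(p,p')=4/\mu$ if they clash and share a cell. Let $\psi(p,p')=\delta\min\{1,n/\mu\}$ if they have the two orientations of one class and share its tube. Otherwise let $\psi=0$. Pairs with $\psi>0$ overlap. Put
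\[
d(p)=\int_U\psi(p,\cdot)\,dm,\qquad u=(1-d)\mathbf 1_U .
\]
Clashing pairs occur only in blocks without a banned class. If $e(Q)=50$, they share a $1$-cell, and the boards of $U$ of classes $2$ and $3$ occupy at most $2\kappa n$ $3$-cells and $C\delta n$ $2$-cells respectively. Hence $d=O(\kappa)$, and $d\le C\delta$ on classes $1$ and $2$. Also $\int_Qd\,dm\le C\Lambda(\chi(Q)+\Delta_0)$.

Let $\cR$ be $z$ times the volume of the clean pebbles on which $U$ contains a rod edge. For every set $\gamma$ of boards,
\begin{equation}\label{back}
\log Z(U\setminus\Ex(\gamma))\le2\Lambda|A|-(1-4\kappa)\cE-c\delta\Delta_0\cR-\int_{\Ex(\gamma)}u\,dm .
\end{equation}
To prove this, we first count $m(U)$. A lossy raw $2$-cell has $|U|=|\hat T|$ on its pebbles whose $3$-cell has $\hat T=50$. A lossy raw $3$-cell has $|U|\le|\hat T|$ on its pebbles where $U$ has no class $3$. These sets of pebbles are disjoint, and they form a fraction at least $1-4\kappa$ of each such cell. Further, $|U|\le4$, and $|U|\le2$ unless $U$ contains a clashing pair. So clashing pairs add at most $2\Lambda\sum\chi$ to $m(U)$.

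Now apply Lemma \ref{dilute}. We have $\mathcal I\ge4\Lambda\sum\chi+c\delta\Delta_0\cR$, and removing $\Ex(\gamma)$ lowers $\mathcal I$ by at most $\int_{U\cap\Ex(\gamma)}d\,dm$. This gives \eqref{back}.

\subsection{Separating the defects}

Let $\gamma$ be a cluster of direction $j$ and class $i$, and let $j'$ be the third index. By (iii), Lemma \ref{calm}(b) and \eqref{few}, the boards of orientation $o'$ in each cell of $S^+$ have $u$-measure at least $(1-O(\kappa))\mu$. The \emph{core} of $\gamma$ is the part of $M(\gamma)$ in cells within distance $r-10$ of $S$. It has measure $(1-O(\kappa))m(M(\gamma))$.

Choose, by a translation invariant rule, at most six boards of $\gamma$ whose sets $M$ together have the same projection on the $e_i$-axis as $M(\gamma)$. Let $M'(\gamma)$ consist of the boards of class $j$ that overlap a chosen board and lie within distance $4$ of a block where $j'$ is not watched. This set lies in a bounded number of $j'$-cells. By (iii), it meets no core of a cluster of direction $j'$. Put $\hat M=M\cup M'$ and
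\[
\zeta_u(\gamma)=e^{-\int_{\hat M(\gamma)}u\,dm},\qquad \zeta_0(\gamma)=e^{-m(M(\gamma))},\qquad \bar\zeta(\gamma)=e^{-(1-C_0\kappa)m(M(\gamma))},
\]
where $C_0$ is a large absolute constant.

A cluster through a given cell has boundedly many possible sets $S$. Its boards contribute $e^{\mu|S|}$ to the integral, and $\mu|S^+|-\mu|S|\ge(1-O(\kappa))\lambda$. Hence, for every set $Y$ of boards,
\begin{equation}\label{rare}
\int\bar\zeta(\gamma)\,|\gamma|^{10}\,\#(\gamma\cap Y)\,d\gamma\le e^{-0.95\lambda}m(Y).
\end{equation}
For the same reason, requiring a further board of $\gamma$ to lie in a set of measure $a$ gives a further factor $a$.

For a banned board $p$ of class $i$ and for $j\ne i$, let $\Ex_j(p)$ be the set of boards of the third class that overlap $p$. A cluster of direction $j$ is \emph{attached} if its set $M$ meets some $\Ex_j(p)$. Let $\gamma^b$ consist of the banned boards and the attached clusters. The sets $\Ex_j(p)$, and the sets $M$ of attached clusters, are the \emph{shadows} of $\gamma^b$. Let $\cK$ be the $u$-measure of their union, and let $u'$ be $u$ with this union removed.

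Define
\[
\Xi(u)=\int\exp\Big(-\int_{\bigcup_{\gamma\in\Gamma}\hat M(\gamma)}u\,dm\Big)\,d\Gamma,
\]
where $\Gamma$ runs over compatible families of clusters that obey the last bound in \eqref{few}. The unattached clusters contribute at most $\Xi(u')$, restricted to unattached clusters.

When a cluster $\gamma$ is added to a family, its core is not covered by any set of its own direction. Sets of the other directions cover a fraction at most $C\delta$ of it, by \eqref{few} and the bound on banned boards in Section \ref{s:banned}. So $\pi(\gamma|\Gamma)\le\bar\zeta(\gamma)$, for $u$, for $u'$, and for every interpolation between them. By \eqref{rare}, a given board is then covered with probability at most $\beta$. Differentiating along the interpolation bounds the contribution of the unattached clusters by $e^{\beta\cK}\Xi(u)$. Thus
\begin{equation}\label{split}
Z(A;\text{record})\le e^{2\Lambda|A|-(1-4\kappa)\cE-c\delta\Delta_0\cR}\ \Xi(u)\int e^{-(1-\beta)\cK}\,d\gamma^b .
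\end{equation}

Let $g$ be the integral of $\zeta_0$ over all sets of one orientation that satisfy (i), per unit measure of the root. By a linear change of variables it depends only on $\lambda$, and $e^{-\lambda}\le g\le\beta$. For a deep block $Q$, let $\cN$ be the set of blocks within distance $30r$, and put $\iota(\cN)=\sum_{Q'\in\cN}\iota(Q')$.

\subsection{Banned boards}\label{s:banned}

Let class $3$ be banned in $Q$. In the column of $Q$, within distance $r$, fix equal or adjacent blocks $Q',Q''$ with $\theta_2(Q')>\kappa$ and $\theta_1(Q'')>\kappa$. By flatness, all but $C\delta n$ of the $1$-cells of $Q'$ contain a $1$, and all but $C\delta n$ of the $2$-cells of $Q''$ contain a $0$. So banned boards occupy at most $C\delta n$ cells of $Q$ in each of the two directions.

\emph{Mark} a $1$-cell of $Q$ if, in the $1$-cell $\xi'$ of $Q'$ in the same slice, the boards of $U$ of orientation $1$ have measure less than $\kappa\mu/2$. Mark $2$-cells likewise, using $Q''$ and orientation $0$.

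There are at most $C\cE/\mu$ marked cells. Indeed, if $Q'$ is clean, then class $3$ is banned in it, and $\xi'$ is a wall cell by Lemma \ref{calm}(b). If $Q'$ is dirty, then $\xi'$ contains no $1$. Its pebbles whose $3$-cell contains a $1$, and whose $2$-cell contains no class $3$, are then not full. They form a fraction at least $\kappa/2$ of $\xi'$, because the $2$-cells of $Q'$ are equal or adjacent to those of $Q''$.

Call a banned board \emph{sharp} if its block is deep and no raw cell is within distance $3r$ of either of its cells. Within its shadows, directions $1$ and $2$ do not restrict classes $1$ and $2$, by Lemma \ref{calm}(b). Per unit height, a board of orientation $4$ excludes measure $(1+o(1))\lambda/k$ from a layer $50$, and three times as much from a layer $01$ or $12$. The same holds for orientation $3$, with $50$ and $12$ exchanged. The layers in $Q'$ and $Q''$ thus give, for a sharp board,
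\begin{equation}\label{sharp}
u(\text{shadows})\ge(1+\kappa^2)\lambda,\qquad\text{and}\qquad u(\text{shadows})\ge2.9\lambda\ \text{ if }\iota(\cN)\le\kappa^2 .
\end{equation}

\begin{lemma}[Banned boards]\label{banned}
We have
\[
\log\int e^{-(1-\beta)\cK}d\gamma^b\le(C\sqrt\delta+o(1))\cE+o(1)\Lambda\Big(\partial A+\Delta|A|+g\sum_{Q\text{ deep}}\iota(Q)\Big).
\]
\end{lemma}

\begin{proof}
Split $\gamma^b$ into \emph{polymers}, the components under intersection of shadows. Then $\cK$ is additive over polymers. By Lemma \ref{calm}(b), attached clusters have state $50$ in direction $2$ and $12$ in direction $1$. So shadows of direction $2$ consist of class $1$, and shadows of direction $1$ consist of class $2$. Only shadows of the same direction can meet, and their cells are then at bounded distance.

Suppose that the banned boards of a polymer occupy $N_u$ unmarked and $N_m$ marked cells, and that the polymer has $N_c$ clusters. We multiply its weight by $e^{-\sqrt\delta\mu N_m}$. In total this costs at most $e^{C\sqrt\delta\,\cE}$.

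Put $v_i=\mu|S_i^+|/\lambda\le2.6$ for its clusters. Its value of $\cK$ is at least
\[
\cK_0=\max\Big\{c\lambda(N_u+N_c),\ (1-O(\kappa))\lambda\sum_iv_i,\ \text{the bound \eqref{sharp} if the root is sharp}\Big\}.
\]
Here we root the polymer at a banned board, which is sharp if possible.

Choose at most $N_u+N_m$ banned boards, including the root, that occupy all these cells. By connectedness, the integral over them and the sum over the sets $S_i$ give at most $(C\lambda)^{N_u+N_m+N_c}$. The remaining banned boards lie in tubes whose two cells are occupied, a set of measure at most $C\delta\mu(N_u+N_m)$. The clusters give $\exp\sum\mu|S_i|$. So the polymers with given root and given $N_u,N_m,N_c$ have weight at most
\[
\exp\Big(-(1-C\delta)\cK_0+\sum_i\mu|S_i|-\tfrac12\sqrt\delta\,\mu N_m\Big).
\]

By \eqref{BM}, $\mu|S_i|\le\lambda(v_i^{1/3}-1+O(\kappa))^3$. Hence $\sum\mu|S_i|\le0.03\,\cK_0$. If $\cK_0=(1+y)\lambda$ with $y\ge\kappa^2$, then also $\sum\mu|S_i|\le y\lambda/2$. For $y\ge0.1$ this follows from the previous bound. For $y<0.1$ there is at most one cluster, and $\mu|S|\le\lambda(y/3+O(\kappa))^3$.

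Now sum over $N_u,N_m,N_c$. Per unit measure of the root, the polymers weigh at most
\begin{itemize}
\item $e^{-2.5\lambda}=o(\Delta)$, for a sharp root with $\iota(\cN)\le\kappa^2$;
\item $e^{-(1+\kappa^2/3)\lambda}=o(g)\,\iota(\cN)$, for any other sharp root;
\item $o(1)$, for the remaining roots, which have measure at most $C\delta^{-3}\cE+C\Lambda\partial A$.
\end{itemize}
The integral is at most the exponential of the total weight of the polymers.
\end{proof}

\subsection{The gas of clusters}

The \emph{pure phase} $e$ is the record with $U=e$ everywhere. It has two families of clusters, one for each orientation adjacent to $e$. Let $J_e$ be half the integral of $\zeta_0\otimes\zeta_0$ over its incompatible pairs, per unit $z$-volume. This takes two values, $J_{\rm pl}$ and $J_{\rm rod}$, and both are $O(\beta^2)$.

\begin{lemma}[Gas of clusters]\label{gas}
We have
\[
\log\Xi(u)\le\Lambda\sum_{Q\text{ deep}}\Big(2g-J_{e(Q)}-\frac g2\iota(Q)\Big)+o(1)(\cE+\Lambda\partial A+\Lambda\Delta|A|).
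\]
\end{lemma}

\begin{proof}
We use \eqref{seq}, writing $\sim$ for compatibility. The ratio $\pi(\gamma|\Gamma)$ vanishes unless $\gamma\sim\Gamma$. In that case it is at most $\zeta_u(\gamma)+\bar\zeta(\gamma)\sum_{\gamma'\in\Gamma}\int_{\hat M(\gamma)\cap\hat M(\gamma')}u$.

The one-point function at $\gamma'$ is at least $\zeta_u(\gamma')$ times the probability that $\gamma'$ may be added. By \eqref{rare} and Markov's inequality, this probability is at least $1-C\beta(|\gamma'|+1/\delta)$. Bonferroni's inequality and $\beta^3=o(\Delta)$ then give
\begin{equation}\label{second}
\log\Xi\le\int\zeta_u-\frac12\iint_{\gamma\not\sim\gamma'}\zeta_u\zeta_u+\iint_{\gamma\sim\gamma'}\bar\zeta\bar\zeta\int_{\hat M(\gamma)\cap\hat M(\gamma')}u+o(\Delta)\Lambda|A| .
\end{equation}
Assign each term to the block of the root of $\gamma$. A block that is not deep receives at most $C\beta\Lambda$. Let $Q$ be deep, and let $\cE_Q$ be the part of $\cE$ that comes from blocks within distance $D$ of it.

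\smallskip
{\it First order.} Call a slice \emph{exceptional} if it contains a raw cell in $\cN$. There are at most $C\cE_Q/\mu$ such slices. Every other $3$-slice has one state throughout $\cN$. By Lemma \ref{calm}(b), every other $2$-slice is of one of two kinds. Either it has a state other than $50$ throughout $\cN$, with class $3$ free, or all its calm cells have state $50$. In the latter case we give it the state $50$.

Let $an$ and $bn$ be the numbers of non-exceptional $3$-slices and $2$-slices with state other than $50$. Where two such slices cross, $U$ contains the clashing pair $1,4$. Hence
\begin{equation}\label{cross}
ab\Lambda\le C\cE_Q ,
\end{equation}
and likewise for direction $1$. If class $3$ is banned in $Q$, then either $a\ge c$ or $\cE_Q\ge c\Lambda$. So $bn\le C\cE_Q/\mu$, and we declare these $2$-slices exceptional too. The same applies to the $1$-slices with state other than $12$, both in this case and when $e(Q)=50$.

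Let $\bar u$ be $1$ on exceptional slices. Elsewhere, let it be the indicator of the boards allowed by the states of their slices, where direction $1$ imposes no condition if $e(Q)=50$. Then $\int_\cN(\bar u-u)_+\le C(\cE_Q+\Delta_0\Lambda)$. Since $\zeta_u\le\zeta_{\bar u}+\bar\zeta\int_{\hat M}(\bar u-u)_+$, we may replace $u$ by $\bar u$ at the price $C\beta(\cE_Q+\Delta_0\Lambda)$, by \eqref{rare}. At the same price we discard clusters rooted in exceptional slices of their direction.

Suppose that $e(Q)=01$. Only clusters of direction $3$ are rooted in $Q$, and $\zeta_{\bar u}\le\zeta_0$. A slice of state $01$ carries two families, and the other slices carry one. The total is at most $g\Lambda(2-\iota(Q))+C\beta\cE_Q$.

Suppose that $e(Q)=50$. Let $a_0,b_0\le2\kappa$ be the contributions of the slices of $Q$ to $a,b$. By \eqref{cross}, clusters with state other than $50$ contribute at most $2g\Lambda(a_0+b_0)+C\beta\cE_Q$.

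Consider a cluster of direction $2$ and state $50$, which has orientation $4$. Let $A_0$ be the horizontal cross-section of $M$ for one board. At each height, the cross-section of $M(\gamma)$ is at most $2.6A_0$, by (i). The set $M(\gamma)$ loses its background only in layers $12$. At each height in the range of $M(\gamma)$, the set $M'(\gamma)$ has cross-section at least $(2-o(1))A_0$ in orientation $1$ and at least $(1-o(1))A_0$ in orientation $2$. So every layer $01$ or $12$ gives a net gain of at least $0.3A_0$, and $\zeta_{\bar u}\le\zeta_0e^{-c\lambda a_0}$.

Exchanging $e_2$ and $e_3$ gives $\zeta_{\bar u}\le\zeta_0e^{-c\lambda b_0}$ for clusters of direction $3$ and state $50$. For large $\lambda$,
\[
(1-b_0)e^{-c\lambda a_0}+(1-a_0)e^{-c\lambda b_0}+2(a_0+b_0)\le2-(a_0+b_0).
\]
Also $\iota(Q)\le a_0+b_0+C\cE_Q/\Lambda$. So in both cases the first term of \eqref{second} assigns to $Q$ at most
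\[
g\Lambda(2-\iota(Q))+C\beta(\cE_Q+\Delta_0\Lambda).
\]

\smallskip
{\it Second order.} We claim that the two double integrals assign to $Q$ at most
\[
-\Lambda J_{e(Q)}+C\beta^2(\Lambda\iota(\cN)+\cE_Q).
\]
This is clear from \eqref{rare} if $\iota(\cN)\ge\kappa^2$. Otherwise all blocks of $\cN$ have the same edge $e$, and the same active directions as the pure phase. At most $C(n\iota(\cN)+\cE_Q/\mu)$ cells of these directions are raw or have a state other than $e$. Pairs with a cluster near such a cell of its direction are covered by the error term.

The other clusters are exactly those of the pure phase. For them, $M'$ contains no orientation of $e$, so $\zeta_u\ge\zeta_0(1-m(M'\cap U))$ and $M'\cap U\subset U\setminus e$. Two compatible ones have disjoint sets $M$. Since $m(U\setminus e)\le4\Lambda\iota(\cN)$ in $\cN$, the claim follows from \eqref{rare}.

Summing over $Q$ and using $\beta^2=o(g)$ proves the lemma.
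\end{proof}

\begin{lemma}[Plates against rods]\label{gap}
We have
\[
J_{\rm rod}-J_{\rm pl}\ge c\,\frac{e^{-2\lambda}}\lambda-o(\Delta),\qquad p\ge\Lambda(2+2g-J_{\rm pl}-o(\Delta)).
\]
\end{lemma}

\begin{proof}
Pairs of clusters from the same family contribute equally to $J_{\rm pl}$ and $J_{\rm rod}$. The two families have orientations $5,2$ in the phase $01$, and $1,4$ in the phase $50$. The corresponding excluded boxes $B$ have sides $(k+1,k+1,2w)$ and $(2w,k+1,k+1)$. They have the same measure $v\asymp\lambda$.

For given shapes $\gamma,\gamma'$, the incompatible relative positions form the set $\gamma-\gamma'+B$. Its measure is at most $v|\gamma||\gamma'|$. The integral of this upper bound is the same in the two phases.

In the phase $50$, the translates of $B$ are disjoint unless two of the differences have first coordinates within $2w$. Both clusters consist of cells of length $s$ along $e_1$. So by the remark after \eqref{rare}, this event changes the integral by at most $\beta^2/n=o(\Delta_0)$.

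In the phase $01$, let $\gamma'$ be a single board. Let $\gamma$ be a pair whose separation in each direction is at most $1/\lambda$ times the side of the box $M$. Then $m(M(\gamma))\le\lambda+4$, and the upper bound overcounts by at least $v/2$. Such separations have measure of order $\lambda^{-2}$. This gives the first inequality.

For the second, keep only the configurations made of boards of type $3$ and a compatible family of clusters of the phase $01$ without internal overlaps. A cluster excludes measure at most $m(M(\gamma))+C|\gamma|zw^2k$ of type $3$. Apply Lemma \ref{dilute}, first to the boards of type $3$ and then to the clusters. By \eqref{rare}, the errors per block are $O(\eps+\beta\Delta_0)\Lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}\label{s:end}

From now on, constants may depend on $\delta$. For a deep block, let $\iota^*(Q)=\iota(Q)$ if $e(Q)$ is a plate edge, and $\iota^*(Q)=1$ otherwise. Put
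\[
\Phi=\cE+\Delta\Lambda\sum_{Q\text{ deep}}\iota^*(Q).
\]
If $e(Q)$ is a plate edge, a pebble with $U\ne e(Q)$ carries a rod edge or lies in a raw cell. If $e(Q)$ is a rod edge, $Q$ contributes at least $\Lambda/2$ to $\cR$. So $\Lambda\sum\iota^*\le2\cR+C\cE$. Combining \eqref{split} with Lemmas \ref{banned}--\ref{gap}, we get
\[
\log Z(A;\text{record})\le p|A|-0.93\,\cE-c\Phi+o(1)\Lambda(\Delta|A|+\partial A).
\]
By \eqref{entropy}, for every $y\ge0$,
\begin{equation}\label{tilt}
\log Z(A;\Phi\ge y)\le p|A|-cy+o(1)\Lambda(\Delta|A|+\partial A).
\end{equation}
This proves (a).

For (b), let $c_1$ be a small constant. The event $\sum\df\ge c_1\eta\Lambda|B|$ is handled by \eqref{crude}. If $\sum\iota^*\ge c_1\eta|B|$, or if $c_1\eta|B|$ blocks are not deep, then $\Phi\ge c\eta\Delta\Lambda L^3\ge c\Lambda L^2$, and \eqref{tilt} applies. Assume that none of these happens.

Let $P_q$ be the set of deep blocks with $\iota\le\frac14$ whose edge is the plate edge of type $q$. Together these sets miss at most $5c_1\eta|B|$ blocks. For $Q\in P_3$,
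\[
1-f_3(Q)\le\iota(Q)+C\Lambda^{-1}\sum_{\mathrm{dist}(Q',Q)\le1}\df(Q').
\]
Indeed, consider a full pebble with $U=01$ and $V\ne01$. Either its $3$-cell is within distance $t$ on its stack of a cell that is not full, or its $2$-cell contains a board of class $3$. A cell of either kind contributes at least $\mu/2$ to $\df$. So on the event $I(B)\ge\eta$, each $P_q$ misses at least $\eta|B|/2$ blocks. By Lemma \ref{iso}, at least $c\eta^{2/3}L^2$ lines of blocks meet two of the sets $P_q$.

Take such a line. After a permutation of the axes, it is parallel to $e_1$ and joins $Q\in P_3$ to $Q'\in P_q$ with $q\ne3$. Suppose that all blocks between them are deep and contain fewer than $n/10$ raw $3$-cells in total. Then at least $0.6n$ slices keep the state $01$ from one block to the next. Indeed, by \eqref{few}, a block with that many cells of state $01$ has $e_3$ as the third axis of its frames, so the next block is active. This is impossible in $Q'$.

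Hence each of these lines passes near a costly block of $B$ or contains $n/10$ raw cells. It follows that $\cE\ge c\eta^{2/3}\Lambda L^2$, and \eqref{tilt} gives (b). \qed

\section{The contour theory}\label{s:contour}

\subsection{Regions of arbitrary shape}

Here $\alpha\le1$. Let $Z^q(A)$ be the partition function in $A$ with only type $q$ allowed in the collar. This defines the boundary conditions in Theorem \ref{decay}.

Call a cell \emph{foreign} to type $3$ if it is a $3$-cell containing a $5$ or a $2$, or a $1$-cell or $2$-cell containing a board of class $3$. The definition for other types follows by symmetry. Let $n\phi_q(Q)$ be the number of cells of $Q$ foreign to type $q$. Then $\phi_q\le3(1-f_q)$. The boards of other types in $Q$ lie in a set of measure at most $2\Lambda\phi_q$, and they exclude measure at most $C\Lambda\phi_q$ of type $q$.

For a random configuration, let $F(A)=-\E\log\varrho_A$, where $\varrho_A$ is the density of its restriction to $A$ with respect to $d\omega$. Up to a constant, this is minus the relative entropy with respect to the Poisson process. So $F$ is subadditive, and $F(A|A')=F(A\cup A')-F(A')$ decreases as $A'$ grows. Also $F(A)\le\E G+\log\int_A\varphi e^{-G}d\omega$ for every $G$. Taking $G=3\Lambda\sum_{\rm collar}\phi_q$ and summing over the sets of foreign cells gives
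\begin{equation}\label{delete}
F(A)\le\log Z^q(A)+C\Lambda\sum_{Q\in\text{collar}}\big(\E\phi_q(Q)+e^{-\mu}\big).
\end{equation}

Conversely, fix a configuration $\omega$ outside $A$. It cannot overlap boards of $A$ beyond the collar, and removing a set $S$ lowers the logarithm of a partition function by at most $m(S)$. So
\begin{equation}\label{bc}
\log Z(A|\omega)\ge\log Z^q(A)-C\sum_{Q}\big(\Lambda\phi_q(Q)+\eps\,\#(\omega\cap Q)\big),
\end{equation}
where $Q$ runs over the outside blocks within distance $\varrho$ of $A$. The same argument and Jensen's inequality give, for disjoint regions,
\begin{equation}\label{glue}
\log Z^q(A\cup A')\ge\log Z^q(A)+\log Z^q(A')-C\eps\Lambda\,\partial A' .
\end{equation}
Let $K$ be a box of side $N$, and put $p_N=\log Z^q(K)/|K|$. This does not depend on $q$, and $p_N\le p+C\eps\Lambda/N$ by \eqref{glue}.

\begin{lemma}[Arbitrary shapes]\label{shape}
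Let $\Omega$ be a box of side $L\ge4\varrho$, and put $N=\lfloor L/10\rfloor$. Let $\mathbb P$ be the Gibbs measure of $Z(\Omega)$ or of $Z^{q_0}(\Omega)$. Suppose that some probability measure $\nu\le6\mathbb P$ has $\sum_{Q\subset\Omega}\E_\nu\phi_{q_0}(Q)\le\eta|\Omega|$. Put $\epsilon=\eta+\eps+e^{-\mu}+1/\Lambda$. Then, for every $q$, every region $A$, and every random non-overlapping configuration in $A$,
\begin{align}
\log Z^q(A)&\ge p_N|A|-C\epsilon\Lambda\big(\partial A+|A|/N\big),\label{lower}\\
F(A)&\le p_N|A|+C\Lambda\Big(\epsilon\big(\partial A+|A|/N\big)+\sum_{\rm collar}\E\phi_q+\frac1N\sum_{Q\subset A}\E\phi_q\Big).\label{upper}
\end{align}
\end{lemma}

\begin{proof}
By symmetry, take $q=q_0$. Order the blocks of $\Omega$, and let $h(Q)=F_\nu(Q|\text{earlier blocks})$. The additive function $h$ satisfies $F_\nu(B|\Omega\setminus B)\le h(B)\le F_\nu(B)$.

The relative entropy of $\nu$ with respect to $\mathbb P$ is at most $\log6$. So, if $B$ avoids the collar of $\Omega$, then $F_\nu(B|\Omega\setminus B)\ge\E_\nu\log Z(B|\omega)-\log6$. By \eqref{delete} and \eqref{bc}, $|h(B)-\log Z^q(B)|$ is at most $C\Lambda$ times the sum of $\E_\nu\phi_q+\epsilon$ over the blocks near the boundary of $B$. Averaged over the translates of $B$ by $K$, this error is at most $C\epsilon\Lambda\partial B$.

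Let $B\subset K$, and place the origin so that $K+K+K$ avoids the collar of $\Omega$. By additivity,
\[
\sum_{x,y\in K}h(B+x+y)=\sum_{b\in B}\sum_{y\in K}h(K+b+y).
\]
Since $Z^q$ is translation invariant and $|B|/N\le C\partial B$, we get $|\log Z^q(B)-p_N|B||\le C\epsilon\Lambda\partial B$.

Now cut $A$ by a grid of mesh $N$ with a uniformly random shift. Inequality \eqref{lower} follows from \eqref{glue}. Inequality \eqref{upper} follows from subadditivity and \eqref{delete}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix a small $\eta$. Pave space by \emph{tiles}, boxes of side $R=\lceil\eta^{-2}/\Delta\rceil$, and put $\Sigma=\Lambda R^2$. We claim that every box $\Omega$ of $N^3$ tiles satisfies
\begin{equation}\label{scale}
\log Z(\Omega)\le p|\Omega|+C\eta\Sigma N^2,\qquad \log Z(\Omega;I(\Omega)\ge100\eta)\le p|\Omega|-c\eta^{2/3}\Sigma N^2,
\end{equation}
with $C,c$ independent of $\eta$ and $N$. For $N\le N_0(\eta)$ this follows from Proposition \ref{prop}.

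Let $N>N_0$, and assume \eqref{scale} for a box $\Omega'$ of side $\lfloor N/2\rfloor$ tiles. Since $Z(\Omega')\ge e^{p|\Omega'|}$, the event $I_q(\Omega')<100\eta$ has probability at least $\frac16$ under the measure of $Z(\Omega')$. Conditioning on it, we obtain \eqref{upper} with $\epsilon\le C\eta$ and a mesh of order $NR$.

\smallskip
{\it Contours.} For a tile $B$, let $\hat B$ be the concentric box of $27$ tiles. Tiles within distance $2$ of $\Omega^c$ are \emph{boundary} tiles. A tile is \emph{bad} if it is a boundary tile or $I(\hat B)\ge\eta$. A non-boundary tile is \emph{very bad} if $I(\hat B)\ge\eta_*$, where we may assume $\eta_*\le\frac1{54}$. The \emph{label} of $B$ is a type minimizing $I_q(B)$. Adjacent non-boundary tiles with different labels are very bad.

\emph{Contours} are the components of the bad tiles, joined at distance at most $10$. The \emph{hull} of a contour without boundary tiles is its $4$-neighbourhood together with all that this encloses. The outer boundary of a hull is connected \cite{Ti13} and contains no bad tile, so it has a single label. Diameters are counted in tiles and are at least $1$.

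Let $d=2^i$ be the smallest power of two below $N^{1/4}$ for which the hulls of the contours with diameter in $[d,2d)$ contain more than $\eta N^3/(i+1)^2$ tiles. If there is none, let $d$ be the first power of two that is at least $N^{1/4}$.

Let $\Gamma$ be the union of the contours that contain boundary tiles or have diameter at least $d$. The hulls of the other contours contain at most $2\eta N^3$ tiles. Relabel each maximal one by the label of its outer boundary. The new labels of adjacent tiles can differ only inside $\Gamma$.

Fix $d$, $\Gamma$, its very bad tiles and the new labels. Given $d$ and $\Gamma$, there are at most $C^{|\Gamma|}$ choices, where $|\Gamma|$ counts tiles. Let $b$ be the number of non-boundary tiles of $\Gamma$, and $b_*$ the number of very bad ones. Thus $|\Gamma|\le b+CN^2$.

\smallskip
{\it The weight of these data.} Its logarithm is $F(\Omega)$ for the measure conditioned on the data. For $1\le y\le R$, let $G$ be the set of blocks of $\Omega$ within distance $R+y$ of $\Gamma$. Let $A_q$ be the set of remaining blocks with new label $q$. Then $F(\Omega)\le F(G)+\sum_qF(A_q)$.

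The collar of $A_q$ lies in tiles near $\Gamma$ that are not bad and have label $q$. So we can choose $y$ such that $\sum_{\rm collar}\E\phi_q\le C\eta R^2|\Gamma|$ for all $q$. Also $\sum_{A_q}\E\phi_q\le C\eta|\Omega|$. By \eqref{upper},
\[
F(A_q)\le p|A_q|+C\eta\Sigma(|\Gamma|+N^2).
\]
In $G$, choose a maximal family of disjoint boxes $\hat B$ around non-boundary tiles of $\Gamma$, taking very bad tiles first. Apply Proposition \ref{prop}(b) to these boxes and (a) to the rest of $G$. For small $\eta$, with $\tau=c\eta^{2/3}\Sigma\to\infty$, we obtain
\begin{equation}\label{data}
\log Z(\Omega;\text{data})\le p|\Omega|-2\tau b-c\Sigma b_*+C\eta\Sigma N^2 .
\end{equation}
For fixed $d$, counting connected sets gives $\sum_{\rm data}e^{-\tau b}\le\exp(CN^2+N^3e^{-\tau d/20})$.

\smallskip
{\it Summation.} If $d=2^i<N^{1/4}$, then $b\ge c\eta N^3/(d^2(i+1)^2)$. The spare factor $e^{-\tau b}$ beats $\exp(N^3e^{-\tau d/20})$. Since $b\ge c\eta N^{2.4}$ and $N>N_0$, all these cases together weigh at most $e^{p|\Omega|-\Sigma N^2}$.

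For the last value of $d$ we have $N^3e^{-\tau d/20}\le1$, which gives the first bound in \eqref{scale}. Suppose also that $I(\Omega)\ge100\eta$. If $b\ge\eta N^3$, the factor $e^{-\tau b}$ suffices. Otherwise each new label misses at least $\eta N^3$ non-boundary tiles, because a tile that is not bad has $I\le27\eta$. Lemma \ref{iso} then gives $b_*\ge c\eta^{2/3}N^2$, and \eqref{data} gives the second bound. This proves \eqref{scale}.

\smallskip
{\it Gibbs states.} Let $\mathbb P$ be a Gibbs state that is invariant and ergodic under translations by $s\mathbb Z^3$. For a large box $\Omega'$, the DLR equations give $F(\Omega')\ge\E\log Z(\Omega'|\omega)\ge p|\Omega'|-C\Lambda\partial\Omega'$. By subadditivity, $F(\Omega)\ge p|\Omega|$ for every box.

Split this entropy according to the event $I(\Omega)\ge100\eta$, at the cost of $\log2$. By \eqref{scale}, the event has probability at most $C\eta^{1/3}<\frac12$, for all $N$. The ergodic theorem now gives a type $q$ with $\E(1-f_q)\le100\eta$.

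A board of another type is excluded if $V$ is the plate edge of type $q$ on its pebble. The excluded measure of type $q$ in a block has mean at most $C\Lambda(\E\phi_q+\eps)$. By the GNZ formula, the mean densities satisfy the bounds of the theorem with $C\eta$ in place of $\eta$.

A state that is ergodic under all translations is a mixture of such states, and its empirical densities are almost surely constant. It therefore satisfies the same bounds. Permuting the axes produces all three types. \qed

\section{Nematic order}\label{s:nematic}

We now prove Theorem \ref{decay}. Under its hypotheses, $\eps$, $e^{-c\lambda}$ and $1/\Lambda$ are arbitrarily small compared with $\Delta_0$.

Put $\delta=\frac1{100}$. A block is \emph{smooth of type $q$} if $f_q\ge1-\delta$, and \emph{rough} if it is smooth of no type. Smooth blocks that share a face have the same type. Indeed, as in Lemma \ref{flat}, translating a pebble with $V=01$ by one block along $e_1$ or $e_2$ gives a pebble with $V\subset01$.

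\begin{lemma}[Single blocks]\label{single}
\begin{enumerate}
\item[(a)] $\log Z(Q;Q\text{ is rough})\le(2-c\Delta_0)\Lambda$.
\item[(b)] Let $\gamma$ run over the nonempty configurations in $Q$ that contain no board of type $q$ and have $\phi_q\le3\delta$. Let $b(\gamma)$ be the measure of the boards of type $q$ in $Q$ that overlap $\gamma$. Then $\int\varphi(\gamma)e^{-(1-16\eps)b(\gamma)}d\gamma\le e^{-c\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $S$ of cells of one direction in $Q$, let $S^+$ now denote $S$ together with its neighbours in $Q$. Unless $S$ is everything, $|S^+\setminus S|$ is at least half the number of runs of $S$. A run has at most $n^2$ positions, and $n^2e^{-c\mu}\le e^{-c'\lambda}$.

(a) Put $\delta_1=\delta/12$. The case $\df(Q)\ge\delta_1\Lambda$ follows from \eqref{crude}. Otherwise $f_qf_{q'}\le\delta_1$ for $q\ne q'$. For instance, a $3$-cell of content $01$ and a $1$-cell of content $23$ cross in pebbles that are not full. So in a rough block some rod edge, say $50$, occupies a fraction at least $\delta_1$ of the pebbles.

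Fix the sets $S_1,S_2$ of $3$-cells containing $1,2$, and the sets $S_3,S_4$ of $2$-cells containing $3,4$. Orientation $5$ is excluded from $S_1^+\cup S_3^+$, and orientation $0$ from $S_2^+\cup S_4^+$. At least $\delta_1n^2$ tubes avoid all four sets. In each of them $5$ and $0$ exclude each other, which gives in total a factor $e^{-c\Delta_0\Lambda}$.

Orientations $1$ and $3$ exclude each other in each $1$-cell. Let $a=|S_1|/n$ and $b=|S_3|/n$, both at most $1-\delta_1$, and say $b\le a$. Apart from a factor $e^{-c\mu}$ per run, the orientations $5,1,3$ contribute at most $e^{\Lambda y}$, where
\[
y=(1-a)(1-b)+\frac1\mu\log(e^{\mu a}+e^{\mu b}-1)\le1-b\Big(1-a-\frac1{1+\mu a/2}\Big)\le1 .
\]
We used convexity in $b$, the bound $\log(2-e^{-x})\le x/(1+x/2)$, and $\mu\delta_1\ge2$. The orientations $0,2,4$ are treated in the same way. Summing over the runs gives (a).

(b) Let $q=3$. Fix the sets $S_5,S_2$ of $3$-cells containing $5,2$, and the sets $H_1,H_2$ of $1$-cells and $2$-cells containing class $3$. Put $h=|H_1|+|H_2|$. Orientation $1$ is excluded from $S_5^+\cup H_1$, and orientation $0$ from $S_2^+\cup H_2$. This excludes measure at least $\mu(|S_5^+|+|S_2^+|)+(1-9\delta)\mu h$. The boards of class $3$ lie in a set of measure at most $3\delta\mu h$.

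In addition, a $5$ excludes orientation $0$ from its tube, and the tubes outside $H_2$ have not yet been counted. With $x=\mu/n$, each such tube contributes
\[
1+(e^x-1)e^{-x/2}\le\exp(x-cx\min\{x,1\}).
\]
So a cell of $S_5$ contributes at most $e^{(1-c\Delta_0)\mu}\le e^{(1-16\eps)\mu}$, and the same holds for $S_2$. What remains is a factor $e^{-c\mu}$ for each run and for each cell of $H_1,H_2$. Summing gives (b).
\end{proof}

{\it Contours.} Let $A$ have connected complement, and consider the measure of $Z^q(A)$. Blocks outside $A$ count as smooth of type $q$. A smooth block is \emph{speckled} if it contains a board of another type. \emph{Contours} are now the components of the $(\varrho+1)$-neighbourhood of the rough and speckled blocks, together with the status and type of their blocks. The boundary of each component of the complement of a contour is connected, and so has a single type.

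We claim that any prescribed external contours $\Gamma_1,\dots,\Gamma_i$ satisfy
\begin{equation}\label{peierls}
\mathbb P(\Gamma_1,\dots,\Gamma_i\text{ are external contours})\le\prod_je^{-c\lambda|\Gamma_j|}.
\end{equation}

Let $G$ be the set of their rough blocks. Give every other block a type: its own if it is in one of these contours, and otherwise that of the boundary of its complementary component. Let $A_{q'}$ be the set of blocks of $A$ given the type $q'$. Types change only across $G$. So, for $q'\ne q$, the region $A_{q'}$ has $\partial A_{q'}\le C|G|$, and it stays inside the bounding box of $A$ minus its collar.

Drop the interactions between the blocks of $G$ and the three sets $A_{q'}$, and those among the blocks of $G$. Bound the rough blocks by Lemma \ref{single}(a). In each $A_{q'}$, remove the boards of other types from the speckled blocks of the contours. No other such board can overlap a board in those blocks. So Lemmas \ref{dilute} and \ref{single}(b) give a factor $e^{-c\lambda}$ per speckled block. After the removal, the collar of $A_{q'}$ has only type $q'$. The weight of the event is thus at most
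\[
e^{-c\lambda\#\{\text{speckled}\}}\ e^{(2-c\Delta_0)\Lambda|G|}\prod_{q'}Z^{q'}(A_{q'}).
\]
Suppose that, for some $\epsilon\ll\Delta_0$,
\begin{equation}\label{swap}
Z^{q'}(A_{q'})\le Z^q(A_{q'})\,e^{C\epsilon\Lambda\partial A_{q'}} .
\end{equation}
Then \eqref{peierls} follows from \eqref{glue} and $Z^q(G)\ge e^{(2-16\eps)\Lambda|G|}$.

We prove \eqref{peierls} by induction on the side $L$ of a box containing $A$. If $L\le4\varrho$, then $A_{q'}$ is all collar for $q'\ne q$, and \eqref{swap} follows from Lemma \ref{dilute}.

Suppose that \eqref{peierls} holds for some $L\ge4\varrho$. A block then lies in or inside an external contour with probability at most $e^{-c\lambda}$, so $\E\phi_q\le3e^{-c\lambda}$. By Lemma \ref{shape}, $\log Z^q(B)=p_N|B|+O(\epsilon\Lambda\partial B)$ for all $q$ and all $B$ with connected complement in a box of side $L$. For a general $B$ in such a box, the lower bound is \eqref{lower}. The upper bound follows by filling the holes of $B$, using \eqref{glue} and \eqref{lower}. This gives \eqref{swap}, and hence \eqref{peierls}, for $L+1$.

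\medskip
{\it Decay.} Take independent samples $\omega,\omega'$ with boundary conditions of type $q$ in two such regions. The regions may be built on different translates of the grid. Join overlapping boards of $\omega\cup\omega'$. Exchanging the two samples on the components that meet a given set preserves the joint law, as long as these components avoid the collars. So the difference between the two expectations of a bounded local function is controlled by the probability of a path to the collars. Likewise, a covariance is controlled by the probability of a path between the two supports, or to the collars.

Put $H=\lceil\log(zk^3)\rceil\le C\lambda$, and pave space by cubes of side $Hk$. Call a cube \emph{open} if its triple enlargement meets an external contour of either sample, or contains a path of $H$ distinct boards of type $q$.

The correlation functions of $\omega\cup\omega'$ are bounded by those of a Poisson process of intensity $2z$. So such paths occur in $i$ disjoint enlargements with probability at most $(CH^3\Lambda(32\eps)^{H-1})^i$. By \eqref{peierls}, contours meet $i$ disjoint enlargements with probability at most $e^{-c\lambda i}$. Hence any $i$ given cubes are all open with probability at most $\theta^i$, where $\theta$ is as small as we wish.

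A long path passes only through cubes that are open or enclosed by a contour, except near its ends. Consider the component of such cubes that contains it. Its outermost cubes are open, and they form a connected set that surrounds the path or contains part of it. Counting these sets, a path from a given cube reaches distance $y$ with probability at most $Ce^{-cy/(Hk)}$.

It follows that the states converge to a limit that does not depend on the regions. The limit is therefore invariant under translations, and under the exchange of the two axes other than $e_q$. By the GNZ formula, the correlation functions are expectations of bounded local functions, which gives the stated decay.

Finally, a block contains a board of another type with probability at most $e^{-c\lambda}$. By the Cauchy--Schwarz inequality, these boards have density $O(ze^{-c\lambda})$. The GNZ formula then gives the density of type $q$. \qed

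\end{document}
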